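\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Bounds on the second moment of wave packets in disordered nonlinear chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second moment $m_2$ of a wave packet in the disordered nonlinear Schr\"odinger and Klein-Gordon chains, at arbitrary disorder and nonlinearity. For any $\kappa>2/3$ we prove that, almost surely and for all large times, $\sqrt{m_2}$ is bounded, up to a power of $\ln t$, by one plus the number of sites whose density has ever exceeded $\exp[-(\ln t)^\kappa]$. A packet which thins out as any power of time, with or without a selftrapped core, therefore has $m_2\le\exp[(\ln t)^\kappa]$ and cannot follow the law $m_2\sim t^{1/3}$. In the selftrapping regime we bound the density of the radiation, and show that $m_2$ stays small for times longer than any power of the nonlinearity. Dense spots which wander along the chain remain as the only route to a power law. We do not exclude them.
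\end{abstract}

\maketitle

\section{Introduction}

In a linear chain with random on-site energies every normal mode (NM) decays exponentially, and a localized wave packet never spreads \cite{KS}. A nonlinear term couples the NMs. Simulations then show a second moment $m_2\sim t^\alpha$ with $\alpha\approx1/3$ \cite{PS,FKS}. Skokos, Krimer, Komineas and Flach \cite{SKKF} reported this law in three regimes. It appears after a detrapping time at weak nonlinearity (I), from the start at intermediate nonlinearity (II), and for the radiation around a selftrapped core at strong nonlinearity (III). In each case the spreading part is described as a cloud of density $\sim t^{-1/6}$. Perturbative arguments predict instead a growth slower than any power \cite{Basko}.

Rigorous results on wave packets are mostly confined to the atomic limit, in which the linear hopping is small or absent. There Bourgain and Wang \cite{BW} bounded $m_2$ by a small power of $t$, for a weak nonlinearity that decays in space. A bound without this decay was announced in Ref.~\cite{CS}, although the later Ref.~\cite{MSWZ} regards that question as open. For weak nonlinearity, the tails of the packet \cite{WZ,CSZ} and its second moment \cite{MSWZ} are controlled for long finite times. De Roeck, Giacomin, Hannani and Huveneers \cite{DGHH} treated arbitrary energies in chains without linear hopping. They showed that the maximum of the packet eventually stays above $\exp[-2(\ln t)^{3/4}]$. This gives no bound on $m_2$, and it holds trivially when a core is selftrapped. Beyond the atomic limit, slow transport is known for the Klein-Gordon chain in thermal equilibrium \cite{DHP}.

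In the present work we prove an inequality for $m_2$ in the two models of Ref.~\cite{SKKF}. It holds at every disorder strength, at every nonlinearity and for all times. It shows that a dilute cloud cannot subdiffuse indefinitely in any of the three regimes. We also sharpen the selftrapping theorem of Refs.~\cite{KKFA,SKKF}, and deduce that regime III has its own detrapping time, which exceeds every power of the nonlinearity.

Our method uses nonresonant barriers, as in Refs.~\cite{BW,WZ,MSWZ}. At each barrier we write the current as a time derivative plus a small remainder. This expansion, and the time reversal argument which makes it solvable, come from Refs.~\cite{Huv,DHP,DGHH}. It requires a bound on integer combinations of NM frequencies. Such combinations were studied in Refs.~\cite{FKSof,Klopp,DHP}. We prove a version which covers both models and allows the order to grow.

\section{Models}

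\subsection{Nonlinear Schr\"odinger lattice}

Let the $\epsilon_l$ be independent and uniform in $[-W/2,W/2]$, with $W>0$, and put
\begin{equation}
(HA)_l=\epsilon_lA_l-A_{l+1}-A_{l-1}.
\end{equation}
The spectrum of $H$ lies in $[-\Delta/2,\Delta/2]$, where $\Delta=W+4$. The discrete nonlinear Schr\"odinger equation (DNLS) is
\begin{equation}
i\dot\psi_l=(H\psi)_l+\beta|\psi_l|^2\psi_l,\qquad \sum_l|\psi_l|^2=1,\quad\beta\ne0 .
\end{equation}
It conserves the norm and the energy $\langle\psi,H\psi\rangle+\frac\beta2\sum_l|\psi_l|^4$. We measure the density by the nonlinear frequency shift. The density and its current are
\begin{equation}
n_l=|\beta||\psi_l|^2,\qquad J_l=2|\beta|\,{\rm Im}(\psi_l^*\psi_{l+1}).
\end{equation}
A NM with eigenvalue $\lambda$ has the frequency $\omega(\lambda)=\lambda$.

\subsection{Anharmonic oscillator lattice}

With $\tilde\epsilon_l=1+\epsilon_l/W$ and $p_l=\dot u_l$, the Klein-Gordon chain (KG) is
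\begin{equation}
\ddot u_l=-\tilde\epsilon_lu_l-u_l^3+\frac1W(u_{l+1}+u_{l-1}-2u_l).
\end{equation}
Here we use the energy density and its current,
\begin{align}
n_l&=\frac{p_l^2}2+\frac{\tilde\epsilon_lu_l^2}2+\frac{u_l^4}4+\frac{(u_{l+1}-u_l)^2+(u_l-u_{l-1})^2}{4W},\\
J_l&=-\frac{(p_l+p_{l+1})(u_{l+1}-u_l)}{2W}.
\end{align}
The energy $E=\sum_ln_l$ is finite and positive. The NMs are those of $H$, with $\omega(\lambda)=\sqrt{1+(\lambda+2)/W}$. In both models $\omega$ is smooth on $[-\Delta/2,\Delta/2]$, and $\omega'$ is bounded below by a positive constant.

\subsection{Observables and tools}

Both equations have global solutions in $\ell^2$, and $\dot n_l=J_{l-1}-J_l$. We work in real space, with the distribution $z_l=n_l/\sum_mn_m$, and define
\begin{gather}
m_2(t)=\sum_ll^2z_l(t),\qquad \sigma(t)^2=\max_{0\le s\le t}\sum_{l\ne0}z_l(s)\le1,\\
R_b(t)=\#\Big\{l\ne0:\ \max_{0\le s\le t}n_l(s)>e^{-b}\Big\}.
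\end{gather}
The moment $m_2$ dominates the variance of $z_l$. The number $R_b(t)$ counts the sites which have been dense at some time up to $t$. The letters $C$ and $c$ denote positive constants which depend only on $W$ and on the exponent $\gamma$ below. From $|J_l|\le C(n_l+n_{l+1})$ one has the ballistic bound
\begin{equation}
\sqrt{m_2(t)}\le\sqrt{m_2(0)}+C(1+t).\label{ball}
\end{equation}

We use three facts about the restriction of $H$ to an interval of $L$ sites, with eigenvalues $\lambda_\nu$ and real normalized eigenvectors $A_\nu$. There is $\mu=\mu(W)>0$ such that, for all $L$, all real $\lambda$ and all $\tau>0$,
\begin{align}
\EE\sum_\nu|A_{\nu,l}A_{\nu,m}|&\le Ce^{-\mu|l-m|},\label{loc}\\
\PP\big(\min_\nu|\lambda_\nu-\lambda|\le\tau\big)&\le CL\tau,\label{weg}\\
\PP\big(\min_{\nu\ne\nu'}|\lambda_\nu-\lambda_{\nu'}|\le\tau\big)&\le CL^2\tau.\label{min}
\end{align}
These are the Kunz-Souillard bound \cite{KS,AW}, the Wegner estimate \cite{Weg}, and the spacing bound which follows from the Minami estimate \cite{Min,KM}. We also use the Remez inequality \cite{BG}. If $\Pi\ne0$ is a real polynomial of degree at most $d$ and $\Omega$ is an interval or a square, then
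\begin{equation}
\big|\{x\in\Omega:|\Pi(x)|\le s\sup\nolimits_\Omega|\Pi|\}\big|\le8s^{1/d}|\Omega|.\label{rem}
\end{equation}

\section{Wave packet evolution}

\subsection{The main inequality}

\begin{theorem}\label{main}
Fix $W>0$ and $1<\gamma<3/2$. There is a random number $b_0$, determined by $(\epsilon_l)_{l\ne0}$, with $\PP(b_0>b)\le Cb^{-2}$ and the following property. In both models, at any nonlinearity, every solution with $m_2(0)<\infty$ satisfies
\begin{equation}
\sqrt{m_2(t)}\le2\sqrt{m_2(0)}+C\sigma(t)\Big[b^3R_b(t)+b^{18}+t\,e^{-b^\gamma}\Big]\label{ineq}
\end{equation}
for all $t\ge0$ and all $b\ge b_0$.
\end{theorem}

The proof is in Sec.~\ref{mech}. The initial packet may depend on the disorder, and $\epsilon_0$ may be fixed at any value in $[-W/2,W/2]$.

\subsection{Spreading}

\begin{corollary}\label{spread}
Almost surely the following statements hold for every solution with $m_2(0)<\infty$ and every $\kappa\in(2/3,1)$.

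(i) For all large $t$, with $b=(\ln t)^\kappa$,
\begin{equation}
m_2(t)\le(\ln t)^{36}\,[1+R_b(t)]^2.\label{range}
\end{equation}

(ii) Suppose that for some $M,s>0$
\begin{equation}
n_l(t)\le M\big(|l|^{-s}+t^{-s}\big)\qquad(l\ne0,\ t\ge1).\label{cloud}
\end{equation}
Then $m_2(t)\le\exp[(\ln t)^\kappa]$ for all large $t$.

(iii) If merely $\sup_{t\ge0}n_l(t)\to0$ as $|l|\to\infty$, then $m_2(t)=o(t^2)$.
\end{corollary}

\pf For (i), apply (\ref{ineq}) with a rational $\gamma\in(1/\kappa,3/2)$, so that $te^{-b^\gamma}\le1$.

For (ii), put $t_b=(2Me^b)^{1/s}$. By (\ref{cloud}), a density above $e^{-b}$ requires $|l|\le t_b$ or $t\le t_b$. In the second case (\ref{ball}) gives $|l|=O(t_be^{b/2})$. Hence $R_b(t)\le e^{O(b)}$ uniformly in $t$. Now use (i) with a slightly smaller $\kappa$.

In case (iii), $R_b(t)$ is bounded in $t$ for each $b$. Thus $\limsup\sqrt{m_2}/t\le Ce^{-b^\gamma}$, and we let $b\to\infty$. \eop

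Condition (\ref{cloud}) allows a core with arbitrary internal dynamics and slowly decaying tails, together with a cloud that thins out at any algebraic rate. It contains the scenario of Ref.~\cite{SKKF} in all three regimes, with $s=1/6$. That scenario therefore cannot persist for all times.

Part (i) needs no assumption on the shape of the packet. If $m_2\sim t^{1/3}$, then at least $t^{1/6-o(1)}$ different sites must have carried a density $t^{-o(1)}$. Since $\sum_ln_l$ is conserved, only $t^{o(1)}$ sites can do so at one time. The growth would then have to involve a few dense spots which move through the chain.

\subsection{Selftrapping theorems}

In regime III we can bound $R_b$. We take the single site excitations of Ref.~\cite{SKKF}, with $\epsilon_0=0$. These are $\psi_l(0)=\delta_{l,0}$ with $\beta>0$ for DNLS, and $u_l(0)=a\delta_{l,0}$, $p_l(0)=0$ for KG.

\begin{theorem}\label{trap}
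The following holds for every disorder realization.

(i) For DNLS, let $w(t)=1-|\psi_0(t)|^2$. If
\begin{equation}
\beta>\tfrac12\Delta+3\Delta^{1/3}+4\Delta^{-1/3},\label{thr}
\end{equation}
then $w(t)<2\Delta^{-2/3}$ for all $t$. If $\beta\ge3\Delta$, then $w(t)<36/\beta^2$ for all $t$.

(ii) For KG with $E\ge C$ and $0\le t\le\exp(cE^{1/8})$, one has $n_{\pm1}\le CE^{1/2}$ and $\sum_{|l|\ge2}n_l\le CE^{-1/4}$.
\end{theorem}

\pf Separating the site $0$ in the conserved DNLS energy gives
\[
\frac\beta2\le\frac\beta2\big[(1-w)^2+w^2\big]+\frac\Delta2w+\sqrt{8w(1-w)} .
\]
For $0<w<1$ and $s=\sqrt{w/(1-w)}$ this reads
\[
\beta\le\Phi(s)=(1+s^2)\Big(\frac\Delta2+\frac{\sqrt8}s\Big).
\]
The variable $s$ starts at zero and moves continuously. It cannot reach a value $s_*$ with $\Phi(s_*)<\beta$, and so $w\le s^2<s_*^2$. For $s_*=\sqrt2\,\Delta^{-1/3}$, $\Phi(s_*)$ is the right side of (\ref{thr}). For $s_*=6/\beta$ and $\beta\ge3\Delta>12$, we have $\Phi(s_*)\le\frac5{24}(1+\sqrt8)\beta<\beta$. Part (ii) is proved in the Appendix. \eop

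Part (i) is an energy barrier argument of Peierls-Nabarro type (compare Ref.~\cite{HF}). The theorem of Refs.~\cite{KKFA,SKKF} requires $\beta>\Delta$, bounds the norm that can spread by $\Delta/\beta$, and does not fix the position of the core. The threshold (\ref{thr}) is lower for $W\ge16$, by a factor tending to two. Part (ii) follows from one-frequency averaging \cite{Nei}, which was applied to breathers in Ref.~\cite{Bam}.

\subsection{Detrapping in regime III}

\begin{theorem}\label{three}
Fix $W>0$ and $1<\gamma<3/2$, and consider single site excitations. For DNLS with large $\beta$, with probability at least $1-C(\ln\beta)^{-2}$,
\begin{equation}
m_2(t)\le\frac C{\beta^2}\Big[(\ln\beta)^{18}+t\,e^{-(\ln\beta)^\gamma}\Big]^2\qquad\text{for all }t\ge0 .
\end{equation}
For KG with large $E$, with probability at least $1-C(\ln E)^{-2}$,
\begin{equation}
m_2(t)\le CE^{-1/2}(\ln E)^{36}\qquad\text{for }0\le t\le e^{(\ln E)^\gamma}.
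\end{equation}
\end{theorem}

\pf Apply Theorem \ref{main} with an exponent in $(\gamma,3/2)$, and use Theorem \ref{trap}. For DNLS take $b=\ln(\beta/36)$. Then $R_b=0$, $\sigma\le6/\beta$ and $m_2(0)=0$. For KG take $b=\frac14\ln E-C$. Then $R_b\le2$, and both $\sigma^2$ and $m_2(0)$ are at most $CE^{-1/2}$. \eop

The detrapping law conjectured in Ref.~\cite{SKKF} is the inverse fourth power of the frequency shift. For the radiation, whose shift is of order $1/\beta$, it would give a time of order $\beta^4$. Theorem \ref{three} shows that the radiation needs longer than any power of $\beta$ to get beyond a logarithmic neighborhood of the core.

\section{Barriers to spreading}\label{mech}

We now prove Theorem \ref{main}. Let $b$ be an integer, larger than a constant depending on $W$ and $\gamma$, and set
\begin{equation}
L=2b^3,\qquad r=b^2,\qquad \eta=e^{-\mu r/2},\qquad q=\lceil8b^{\gamma-1}\rceil,\qquad K=2q .
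\end{equation}
A \emph{cell} consists of $L+2$ consecutive sites, which we label $0,\dots,L+1$ in the next two subsections. Its NMs are those of $H$ restricted to $[1,L]$, and $\omega_\nu=\omega(\lambda_\nu)$.

\subsection{Mode-mode resonances}

Call a cell \emph{good} if it has the following three properties.
\begin{enumerate}
\item[(a)] Each NM has a center $x_\nu$ such that $|A_{\nu,l}|\le\eta$ whenever $|l-x_\nu|\ge r$.
\item[(b)] The eigenvalues are at least $L^{-3}$ apart.
\item[(c)] In both models, $|\sum_\nu k_\nu\omega_\nu|\ge e^{-b/4}$ for every integer vector $k$ with $0<\sum_\nu|k_\nu|\le K$ which is supported on NMs with $|A_{\nu,L}|\le\eta$.
\end{enumerate}

\begin{lemma}\label{good}
A cell fails to be good with probability at most $C/L$.
\end{lemma}

\pf Let $x_\nu$ maximize $|A_{\nu,l}|$, so that $|A_{\nu,x_\nu}|\ge L^{-1/2}$. By (\ref{loc}) and Markov's inequality, (a) fails with probability at most $CL^{5/2}\eta$. By (\ref{min}), (b) fails with probability at most $C/L$.

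For (c) we vary one on-site energy in the common tail of the NMs involved. The frequency combination is then close to a rational function of that energy. Put $\tau=L^{-4}$ and $\theta=e^{-b/12}$.

\emph{Step 1: regular cuts.} For $1\le y\le L-4$ let $(\lambda^0_j,B_j)$ be the NMs of $[1,y]$. Let $g_m(\lambda)$ be the $(m,m)$ element of $(H_{[m,L]}-\lambda)^{-1}$, so that $g_m=1/(\epsilon_m-\lambda-g_{m+1})$. Define
\[
T_j(\lambda)=\lambda+\sum_{i\ne j}\frac{B_{i,y}^2}{\lambda_i^0-\lambda}+g_{y+2}(\lambda),\qquad t_j=T_j(\lambda_j^0).
\]
These quantities do not depend on $\epsilon_{y+1}$. We call $y$ regular if:
\begin{enumerate}
\item[(R1)] the $\lambda_j^0$ are at distance at least $\tau$ from each other and from the spectra of $H_{[y+2,L]}$ and $H_{[y+4,L]}$;
\item[(R2)] $|\epsilon_{y+1}-t_j|\ge\tau$ for all $j$;
\item[(R3)] $|t_i-t_j|\ge\tau^7$ for all $i\ne j$.
\end{enumerate}
By independence, (\ref{weg}) and (\ref{min}), the probability that (R1) or (R2) fails is at most $CL^2\tau$.

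For (R3), fix all energies except $P=\epsilon_{y+2}$ and $Q=\epsilon_{y+3}$. We may assume the parts of (R1) which involve neither $P$ nor $Q$. Write
\[
U_j=Q-\lambda_j^0-g_{y+4}(\lambda_j^0),\qquad V_j=(P-\lambda_j^0)U_j-1 .
\]
Then $g_{y+2}(\lambda_j^0)=U_j/V_j$ and $|V_j|\le C/\tau$. For some number $d$ independent of $P$ and $Q$,
\[
\Pi=V_iV_j(t_i-t_j)=d\,V_iV_j+U_iV_j-U_jV_i .
\]
This is a polynomial of degree at most four. Its coefficient of $Q^2$ is $d(P-\lambda_i^0)(P-\lambda_j^0)+\lambda_i^0-\lambda_j^0$, which has modulus at least $\tau$ at $P=\lambda_i^0$. All norms on polynomials of degree at most four are equivalent, so $\sup|\Pi|\ge c\tau$ on $[-W/2,W/2]^2$. If $|t_i-t_j|<\tau^7$, then $|\Pi|\le C\tau^5$. By (\ref{rem}) this has probability at most $C\tau$.

Summing over $i$, $j$ and $y$, all cuts are regular except with probability $CL^3\tau=C/L$. We assume from now on that they are.

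\emph{Step 2: reduction to a rational function.} Suppose that $k$ violates (c). Put
\[
e(l)=\max_{\nu:\,k_\nu\ne0}\big(|A_{\nu,l}|+|A_{\nu,l+1}|\big),\qquad A_{\nu,L+1}=0 .
\]
We have $e(L)\le\eta$ and $\max_le(l)\ge L^{-1/2}$. The eigenvalue equation gives $e(l-1)\le(W+3)e(l)$. Hence there is a largest $y$ with $e(y)\ge\theta$, and $y\le L-4$.

Let $(\lambda,A)$ be a NM in the support of $k$. Then $|A_l|<\theta$ for $l>y$. The coefficients $\alpha_i=\sum_{l\le y}B_{i,l}A_l$ satisfy
\begin{equation}
(\lambda_i^0-\lambda)\alpha_i=A_{y+1}B_{i,y},\qquad \sum_i\alpha_i^2\ge1-L\theta^2 .\label{left}
\end{equation}
Since $\sum_iB_{i,y}^2=1$, some $j$ has $|\lambda-\lambda_j^0|\le2\theta$. By (R1), $\sum_{i\ne j}\alpha_i^2\le4\theta^2/\tau^2$, and so $\alpha_j^2>1/2$. By Bessel's inequality, different NMs in the support have different indices $j$. We use these indices to relabel $k$.

On the interval $|\lambda'-\lambda_j^0|\le\tau/2$, (R1) gives $|T_j(\lambda')|\le C/\tau$ and $|T_j'(\lambda')|\le C/\tau^2$. With (R2) it follows that
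\begin{equation}
|T_j(\lambda)-t_j|\le C\theta/\tau^2,\qquad \tau/2\le|\epsilon_{y+1}-T_j(\lambda)|\le C/\tau.\label{Tb}
\end{equation}
The two neighbors of the site $y+1$ have the amplitudes
\[
A_y=\alpha_jB_{j,y}+A_{y+1}\sum_{i\ne j}\frac{B_{i,y}^2}{\lambda_i^0-\lambda},\qquad A_{y+2}=g_{y+2}(\lambda)A_{y+1}.
\]
The eigenvalue equation at $y+1$ therefore becomes
\begin{equation}
[\epsilon_{y+1}-T_j(\lambda)]A_{y+1}=\alpha_jB_{j,y}.\label{mid}
\end{equation}
These relations give $|B_{j,y}|\le C\theta/\tau$ and $|A_y|+|A_{y+1}|\le C|B_{j,y}|/\tau^2$. Because $e(y)\ge\theta$, at least one index in the support has $|B_{j,y}|\ge c\theta\tau^2$. From (\ref{left})--(\ref{mid}),
\[
\lambda_j^0-\lambda=\frac{B_{j,y}^2}{\epsilon_{y+1}-T_j(\lambda)}=\frac{B_{j,y}^2}{\epsilon_{y+1}-t_j}+O(\theta^3\tau^{-6}).
\]
Expanding $\omega$ at $\lambda_j^0$ gives $\sum_\nu k_\nu\omega_\nu=f(\epsilon_{y+1})+O(K\theta^3\tau^{-6})$, where
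\[
f(s)=\sum_jk_j\omega(\lambda_j^0)-\sum_j\frac{c_j}{s-t_j},\qquad c_j=k_j\omega'(\lambda_j^0)B_{j,y}^2 .
\]
Since $e^{-b/4}=\theta^3$, a violation of (c) implies that, for some $y$ and some $(k_j)$,
\begin{equation}
|f(\epsilon_{y+1})|\le\theta^{5/2},\qquad \max_j|c_j|\ge c\theta^2\tau^4 .\label{event}
\end{equation}

\emph{Step 3: probability of (\ref{event}).} Fix $y$, the vector $(k_j)$, and all energies except $\epsilon_{y+1}$. This fixes $f$. We may assume (R1), (R3) and the second condition in (\ref{event}), since none of them involves $\epsilon_{y+1}$.

Let $\Omega=[-C/\tau,C/\tau]$ contain $[-W/2,W/2]$ and all $t_j$. The polynomial $\Pi(s)=f(s)\prod_{j:k_j\ne0}(s-t_j)$ has degree at most $K$. Evaluating it at the $t_j$ with the largest $|c_j|$ gives $\sup_\Omega|\Pi|\ge c\theta^2\tau^{7K}$. Where $|f|\le\theta^{5/2}$ in $\Omega$, we have $|\Pi|\le\theta^{5/2}(C/\tau)^K$. By (\ref{rem}), the conditional probability of (\ref{event}) is at most $C\tau^{-9}\theta^{1/(2K)}$.

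There are at most $L(2L+1)^K$ choices of $y$ and $(k_j)$. The total probability is thus at most
\[
\exp\big(Cb^{\gamma-1}\ln b-c\,b^{2-\gamma}\big).
\]
This is less than $1/L$ for large $b$, because $\gamma<3/2$. \eop

\subsection{The current through a good cell}

Let $N=\sum_{l=0}^{L+1}n_l$ be the content of a cell, and let $J=J_{L/2}$ be the current at its middle bond.

\begin{lemma}\label{flux}
For each good cell there is a real polynomial $F$ in the variables of the cell with the following property. Along any solution, whenever $n_l\le e^{-b}$ on the whole cell,
\[
|F|\le CL^5N,\qquad |J-\dot F|\le e^{-3b^\gamma}N .
\]
\end{lemma}

No condition is imposed on the solution outside the cell.

\pf Introduce the NM amplitudes
\[
\phi_\nu=\sqrt{|\beta|}\sum_{l=1}^LA_{\nu,l}\psi_l\quad\text{(DNLS)},\qquad
\phi_\nu=\sum_{l=1}^LA_{\nu,l}(\omega_\nu u_l+ip_l)\quad\text{(KG)} .
\]
In both cases $|\phi_\nu|^2\le CN$, and
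\begin{equation}
i\dot\phi_\nu=\omega_\nu\phi_\nu+\Gamma_\nu+O\big((|A_{\nu,1}|+|A_{\nu,L}|)\sqrt N\big).\label{modes}
\end{equation}
The last term comes from the sites $0$ and $L+1$. The term $\Gamma_\nu$ is a sum of at most $(2L)^3$ cubic monomials in $\phi$ and $\phi^*$. Their coefficients are real, and are bounded multiples of the overlaps $\sum_lA_{\nu,l}A_{\nu_1,l}A_{\nu_2,l}A_{\nu_3,l}$.

Let $\mathcal M_j$ be the set of NMs with $|x_\nu-L/2|\le2jr$. Let $\Gamma_\nu^{(j)}$ be $\Gamma_\nu$ with all amplitudes outside $\mathcal M_{j+1}$ set to zero. Take $j\le q$ and $\nu\in\mathcal M_j$. By (a), every discarded overlap is at most $\eta$, and so are $|A_{\nu,1}|$ and $|A_{\nu,L}|$. Since $L^3N\le1$, (\ref{modes}) becomes
\begin{equation}
i\dot\phi_\nu=\omega_\nu\phi_\nu+\Gamma_\nu^{(j)}+O(\eta\sqrt N),\qquad \nu\in\mathcal M_j .\label{trunc}
\end{equation}

Call a real-valued polynomial in $\phi,\phi^*$ \emph{even} if its coefficients are real, and \emph{odd} if they are imaginary. In a real-valued polynomial, the coefficient of a monomial $\phi^m\phi^{*m'}$ with $m=m'$ is real. An odd polynomial therefore contains no such monomial.

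The derivative $\mathcal L$ along the linear flow multiplies $\phi^m\phi^{*m'}$ by $-i\sum_\nu(m_\nu-m_\nu')\omega_\nu$. By (c) we can invert it, monomial by monomial, on every odd polynomial of degree at most $K$ in the amplitudes of $\mathcal M_q$. The result is even.

The current $J$ is quadratic and odd. Let $G_1$ be $J$ with all amplitudes outside $\mathcal M_1$ set to zero. By (a), $|J-G_1|\le CL^2\eta N$. For $j=1,\dots,q$ define
\[
F_j=\mathcal L^{-1}G_j,\qquad G_{j+1}=-2\,{\rm Im}\sum_{\nu\in\mathcal M_j}\Gamma_\nu^{(j)}\frac{\partial F_j}{\partial\phi_\nu}.
\]
By induction, $G_j$ is odd and $F_j$ is even. Both are homogeneous of degree $2j$ in the amplitudes of $\mathcal M_j$. The recursion is thus well defined.

Let $\|\cdot\|$ be the sum of the moduli of the coefficients. We have $\|G_1\|\le CL^2$. The denominators in $F_1$ are differences of two frequencies or, for KG, also sums of two positive frequencies. Hence (b) gives $\|F_1\|\le CL^5$. For the later steps,
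\[
\|G_{j+1}\|\le CKL^3\|F_j\|,\qquad \|F_j\|\le e^{b/4}\|G_j\| .
\]
Since $N\le(L+2)e^{-b}$, we have $CKL^3e^{b/4}N\le e^{-b/2}$. Consequently
\begin{equation}
|F_j|\le\|F_j\|(CN)^j\le CL^5Ne^{-(j-1)b/2},\qquad |G_{q+1}|\le CL^5Ne^{-qb/2}.\label{size}
\end{equation}

By (\ref{trunc}), $\dot F_j=G_j-G_{j+1}$ up to an error of at most $CK\eta\|F_j\|(CN)^j$. Set $F=\sum_{j\le q}F_j$. The sum telescopes, and (\ref{size}) gives $|F|\le CL^5N$ and
\[
|J-\dot F|\le CL^5\big(e^{-qb/2}+K\eta\big)N .
\]
Finally $qb/2\ge4b^\gamma$ and $\eta=e^{-\mu b^2/2}$. \eop

\subsection{Summation over cells}

Divide the half-line $l\ge1$ into consecutive cells. They are good independently, each failing with probability $p\le Cb^{-3}$. The probability that, for some $m$, more than half of the first $m$ cells fail is at most $\sum_{m\ge1}2^mp^{(m+1)/2}\le Cb^{-3}$. The same holds for $l\le-1$. Let $b_0$ be the smallest admissible integer such that neither event occurs for any integer $b\ge b_0$. Then $\PP(b_0>b)\le Cb^{-2}$.

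Fix an integer $b\ge b_0$, a solution and a time $T$. Write $R=R_b(T)$ and $\sigma=\sigma(T)$. Call a cell \emph{usable} if it is good and $n_l\le e^{-b}$ on it throughout $[0,T]$. At least $m/2-R$ of the first $m$ cells are usable. The $j$th usable cell is therefore among the first $2(j+R)$ cells.

Let $(y_j,y_j+1)$ be its middle bond, and put $h(l)=\#\{j:y_j<l\}$. For $l\ge1$,
\begin{equation}
h(l)\le\frac l{L+2}+1,\qquad l\le2(L+2)\,[h(l)+1+R].\label{hl}
\end{equation}
Let $Q_j=\sum_{l>y_j}z_l$, and let $Z_j$ be the sum of $z_l$ over the $j$th usable cell. The continuity equation and Lemma \ref{flux} give, for $t\le T$,
\begin{equation}
Q_j(t)-Q_j(0)\le D\,[Z_j(t)+Z_j(0)]+v\int_0^tZ_j(s)\,ds,\label{Q}
\end{equation}
where $D=CL^5\ge1$ and $v=e^{-3b^\gamma}$.

Define
\[
Y(t)^2=\sum_{l\ge1}h(l)^2z_l(t)=\sum_j(2j-1)Q_j(t),\qquad Y_*=\sup_{t\le T}Y(t).
\]
By (\ref{ball}), $Y_*$ is finite. On the $j$th usable cell $h\ge j-1$. The Cauchy-Schwarz inequality therefore gives
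\[
\sum_j(2j-1)Z_j\le\sum_{l\ge1}[2h(l)+1]z_l\le2\sigma Y_*+\sigma^2 .
\]
Multiply (\ref{Q}) by $2j-1$ and sum over $j$. With $B=(2D+vT)\sigma\ge\sigma$ we obtain $Y_*^2\le Y(0)^2+2BY_*+B^2$. Hence $Y_*\le Y(0)+3B$.

Let $m_2^+=\sum_{l\ge1}l^2z_l$. By (\ref{hl}) and the triangle inequality,
\[
\sqrt{m_2^+(T)}\le2(L+2)\big[Y_*+(1+R)\sigma\big]\le2\sqrt{m_2^+(0)}+CL\sigma\,(R+D+vT).
\]
The left half-line obeys the same bound. We combine the two bounds by the triangle inequality in $\mathbb R^2$. Since $L=2b^3$, $LD\le Cb^{18}$ and $Lv\le e^{-(b+1)^\gamma}$, this proves (\ref{ineq}) for integer $b$. For real $b$, apply the same estimate to $\lfloor b\rfloor$ and use $R_{\lfloor b\rfloor}\le R_b$. Theorem \ref{main} is proved. \eop

\section{Summary and discussion}

We bounded the second moment of a wave packet in the DNLS and KG chains by the number of sites which have been dense. The bound holds at any disorder and any nonlinearity. It implies that a cloud which thins out as a power of time has $m_2=t^{o(1)}$, whether or not it surrounds a selftrapped core. For single site excitations at strong nonlinearity we proved that the radiation is dilute. With high probability, $m_2$ then stays small for times longer than any power of $\beta$ or $E$.

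These results do not amount to an unconditional proof that $m_2=t^{o(1)}$. That would require showing that dense spots do not wander far, a difficulty pointed out in Ref.~\cite{DGHH}. Inequality (\ref{range}) shows that it is the only remaining obstacle. We also give no lower bound on $m_2$.

The constants and the powers of logarithms were not optimized. The estimates become effective only at very low densities, so they are compatible with a long transient $m_2\sim t^{1/3}$ such as the one seen in simulations. The restriction $\gamma<3/2$ comes from Step 3 of Lemma \ref{good}. In the atomic limit the corresponding exponent can be taken close to $2$ \cite{MSWZ}, and we leave open whether this is possible at fixed hopping.

\appendix
\section{Selftrapping in the KG lattice}

We prove Theorem \ref{trap}(ii) by the averaging method of Ref.~\cite{Nei}. Take $a>0$ large, so that $E\simeq a^4/4$. Let $\xi=(u_l,p_l)_{l\ne0}\in\ell^2$ and $w=u_1+u_{-1}$. The Hamiltonian is
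\[
h_0+\mathcal H_R(\xi)+V,\qquad h_0=\frac{p_0^2}2+\Big(\frac12+\frac1W\Big)u_0^2+\frac{u_0^4}4,\qquad V=-\frac{u_0w}W .
\]
Here $\mathcal H_R$ is the energy of the chain with $u_0=p_0=0$. For real $\xi$ it is at least $\|\xi\|^2/4$.

Let $(I,\varphi)$ be action-angle variables for $h_0$, with $\varphi=0$ at the right turning point, and let $I_0$ be the initial action. By scaling, $u_0/a$ and $h_0/a^4$ are analytic functions of $(I/a^3,\varphi)$. They are bounded on a fixed complex neighborhood of the initial orbit, uniformly in large $a$, and $|h_0'(I)|\ge ca$ there. We use the complex domains
\[
\mathcal D_s=\{|I-I_0|<s,\ |{\rm Im}\,\varphi|<s,\ \|\xi\|<s\},\qquad s\le s_0,
\]
with a small constant $s_0$. Angle brackets denote the average over $\varphi$.

Since $\langle u_0\rangle=0$, there is a function $X(I/a^3,\varphi)=O(1)$ with $\langle X\rangle=0$ and $\{h_0,Xw\}=-V$. The flow of $Xw$ conserves $X$ and $w$. In unit time it shifts $p_{\pm1}$ by $-X$, $I$ by $O(1)$ and $\varphi$ by $O(a^{-3})$, and it changes nothing else. It fixes the initial point, because $X$ is odd in $\varphi$ and $w(0)=0$. Since $\{V,Xw\}=O(a^{-2})$, the transformed Hamiltonian on $\mathcal D_{s_0}$ is
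\[
h_0+\mathcal H_R+f,\qquad f=X^2-X(p_1+p_{-1})+O(a^{-2}).
\]
Thus $f=O(1)$, and $\langle f\rangle$ is constant up to $O(a^{-2})$.

Consider next any Hamiltonian $h_0+Z+f$ on $\mathcal D_s$, where $Z$ is independent of $\varphi$, $|Z|\le C$ and $|f|\le\delta\le C$. The equation $\{h_0,\chi\}=\langle f\rangle-f$ has a solution with $|\chi|\le C\delta/a$. Let $0<d<s$, with $ad^2$ large. By Cauchy estimates, the flow $\Psi_x$ of $\chi$ moves the points of $\mathcal D_{s-d}$ by at most $C\delta/(ad)<d/2$ for $0\le x\le1$. The map $\Psi_1$ transforms the Hamiltonian into $h_0+Z+\langle f\rangle+f_+$, where
\[
f_+=\int_0^1\{Z+xf+(1-x)\langle f\rangle,\chi\}\circ\Psi_x\,dx,\qquad |f_+|\le\frac{C\delta}{ad^2}.
\]

One such step with $d=s_0/4$ reduces $\delta$ to $O(1/a)$. We then take $d=C_1a^{-1/2}$, with $C_1$ so large that each further step halves $\delta$. There is room for $c\sqrt a$ such steps. On $\mathcal D_{s_0/2}$ we arrive at
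\[
h_0(I)+\mathcal H_R(\xi)+{\rm const}+Z_*(I,\xi)+f_*,\qquad |Z_*|\le C/a,\quad |f_*|\le e^{-c\sqrt a}.
\]
Together these steps move points by $O(1/a)$.

In the final variables the solution starts with $I-I_0$ and $\xi$ of order $1/a$. While it stays in $\mathcal D_{s_0/4}$, we have $|\dot I|\le Ce^{-c\sqrt a}$. For $t\le e^{c\sqrt a/2}$, $h_0(I)$ therefore changes by less than $1/a$. Energy conservation then gives $\|\xi\|^2\le C/a$, so the solution cannot leave $\mathcal D_{s_0/4}$ during this time.

The same bound holds in the original variables, except that $p_{\pm1}=O(1)$. Hence $\sum_{|l|\ge2}n_l\le C/a$. The densities $n_{\pm1}$ include part of the energy of the bonds to the site $0$, and are at most $Ca^2$. \eop

\end{document}
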